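\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Binary Embedding of Arbitrary Sets:\\ Fundamental Limits and Sharp Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary embedding encodes each point of a set $K\subseteq\SSS^{p-1}$ by $m$ bits so that Hamming distance matches geodesic distance up to an additive error $\delta$. In terms of the Gaussian mean width $w(K)$, the best general guarantee known for the signs of a Gaussian projection is $m\approx w(K)^2/\delta^4$, up to a logarithm. We prove three results. (1) For every $K$ and every $m$, we determine the expected distortion of this embedding up to absolute constants. The number of bits it needs is of order $W_\delta(K)^2/\delta^2$, where $W_\delta(K)$ is the expected maximum over $K$ of a Brownian field smoothed at scale $\delta$. (2) In particular, $m=O(w(K)^2/\delta^3)$ always suffices, with no logarithmic factor. (3) In the worst case over $K$, every map into the Hamming cube needs $\Omega(w(K)^2/\delta^3)$ bits, even one designed for $K$. This disproves a conjecture of Plan and Vershynin, which had been refuted only for Gaussian hyperplanes.
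\end{abstract}

\section{Introduction}

The lemma of \citet{JL} compresses $N$ points to $O(\delta^{-2}\log N)$ real coordinates while nearly preserving their distances. Binary embedding asks for the same with one bit per coordinate. The standard construction is
\begin{equation}\label{eq:sign}
x\mapsto\sign(Ax),
\end{equation}
where $A\in\RR^{m\times p}$ has independent standard normal entries. It is used in similarity search and in one-bit compressed sensing.

For $N$ points, a union bound shows that $O(\delta^{-2}\log N)$ bits give distortion $\delta$, and \citet{YCP} proved that no data-oblivious scheme does better. Infinite sets are harder, because the sign is discontinuous. For linear embeddings one replaces $\log N$ by the squared Gaussian mean width $w(K)^2$ and keeps the factor $\delta^{-2}$. For binary embeddings the correct power of $\delta$ has been unknown, and so has the parameter of $K$ that governs the problem. This paper determines both.

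\medskip
\noindent{\bf Recent Work.} \citet{PV14} showed that $m\gtrsim w(K)^2/\delta^6$ suffices for \eqref{eq:sign}. They conjectured (in their Section 1.7) that the least number of hyperplanes, chosen in any way, that give distortion $\delta$ on $K$ is $O(w(K)^2/\delta^2)$. \citet[Section 3.3]{YCP} obtained $m\gtrsim w(K_\delta^+)^2/\delta^4$, where $K^+_\delta\supseteq K$ also contains certain normalized differences of points of $K$. The best general upper bound is due to \citet{OR}:
\begin{equation}\label{eq:OR}
m\gtrsim \frac{\log N(K,\eps)}{\delta^2}+\frac{w\big((K-K)\cap \eps B_2^p\big)^2}{\delta^3},
\qquad \eps=\frac{c\,\delta}{\sqrt{\log(1/\delta)}},
\end{equation}
where $N(K,\eps)$ is the covering number. In terms of the width alone, this gives $w(K)^2\delta^{-4}\log(1/\delta)$, and they remove the logarithm by a preliminary sketch. For subspaces and sparse vectors the rate $\delta^{-2}$ is known \citep{OR,BL}.

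\citet{BL} introduced the hemisphere width $H(K)$, the expected range of a Gaussian process whose squared increments are geodesic distances. By passing to a finite subset of $K$, they showed that \emph{some} map achieves $m=O(H(K)^2/\delta^2)$. They do not assert this for \eqref{eq:sign}. They also suggested that $\delta^{-3}$ is the smallest possible factor in front of $w(K)^2$.

On the negative side, \citet{DMS} showed that Gaussian hyperplanes with random shifts can require order $w(K)^2/\delta^3$ bits. \citet{DS} then constructed a subset of the sphere on which \eqref{eq:sign} needs exactly this order. Their result concerns Gaussian hyperplanes, so it does not decide the conjecture of Plan and Vershynin as stated. It also leaves the worst-case exponent for \eqref{eq:sign} between $3$ and $4$.

\medskip
\noindent{\bf Contributions of this paper.}
\begin{enumerate}
\item We prove two lower bounds that allow the embedding to depend on $K$. The first applies to all maps into the Hamming cube and shows that a small spherical cap needs $\Omega(w(K)^2/\delta^3)$ bits (Theorem \ref{thm:cap}). The second applies to all sets and to all random maps with i.i.d.\ bits. It is tight up to constant factors in $m$ and $\delta$ (Theorem \ref{thm:iid}).
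\item We find the expected distortion of \eqref{eq:sign} up to absolute constants, for every set and every $m$ (Theorem \ref{thm:main}).
\item We deduce that \eqref{eq:sign} has distortion $\delta$ once $m\gtrsim\min\{w(K)^2/\delta^3,\ H(K)^2/\delta^2\}$ (Corollary \ref{cor:bits}). With the first lower bound, this shows that the worst-case bit complexity of sets of width $w$ is $\Theta(w^2/\delta^3)$.
\end{enumerate}

\noindent{\bf Notation.} The letters $c,C,C_1,\dots$ denote positive absolute constants, and $\lesssim,\gtrsim,\asymp$ hide such constants. We write $\|\cdot\|$ for the Euclidean norm and $a_1,\dots,a_m$ for the rows of $A$. Throughout, $g$ is a standard Gaussian vector and the $\eps_i$ are independent uniform signs. For a bounded set $T$, let
\[
w(T)=\EE\sup_{t\in T}|\ip gt|,\qquad \omega(T)=\EE\sup_{t\in T}\ip gt .
\]
Then $\diam(T)/\sqrt{2\pi}\le\omega(T)\le w(T)$, and $w(T)\le2\omega(T)$ if $0\in T$. A set is \emph{$r$-separated} if distinct points of it are at Euclidean distance at least $r$. An \emph{$r$-net} of $K$ is a maximal $r$-separated subset. The set $K$ is always nonempty and Borel.

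\section{Organization, Problem Setup and Preliminaries}

This section fixes the problem and defines the parameter $W_\delta(K)$. Section \ref{sec:lower} states the lower bounds, and Section \ref{sec:general} states the result for general $K$ with examples. Section \ref{sec:proofs} contains the proofs, apart from one routine lemma proved in the appendix.

\subsection{Problem Setup}

Let $d(x,y)=\angle(x,y)/\pi$ be the normalized geodesic distance on $\SSS^{p-1}$, so that
\[
\|x-y\|/\pi\le d(x,y)\le\|x-y\|/2 .
\]
Let $d_\cH$ be the normalized Hamming distance on $\{-1,1\}^m$.

\begin{definition}[Distortion]
The distortion of $f:K\to\{-1,1\}^m$ is
\[
\Delta(f)=\sup_{x,y\in K}\big|d_\cH(f(x),f(y))-d(x,y)\big| .
\]
We call $f$ a $\delta$-uniform embedding if $\Delta(f)\le\delta$. For the map \eqref{eq:sign}, we write $d_A(x,y)$ for the Hamming distance of the codes and $\Delta_A(K)$ for the distortion.
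\end{definition}

Recall that $\EE\, d_A(x,y)=d(x,y)$. Replacing $x$ by $-x$ turns $d$ and $d_A$ into $1-d$ and $1-d_A$, so it does not change the error. A two-sided bound must take this symmetry into account.

\begin{definition}[Folded set]
The set $K$ is \emph{folded} if some $x_0\in K$ satisfies $\ip x{x_0}\ge0$ for all $x\in K$.
\end{definition}

Any set can be folded by changing the signs of some of its points. This affects $\Delta_A$ only through points lying on one of the hyperplanes. Such ties do not matter: our upper bounds hold however they are broken, and our lower bounds use only fixed finite subsets, which almost surely have no ties. So results on $\Delta_A$ for folded sets describe all sets.

\subsection{The Smoothed Brownian Width}

For $\delta,r\ge0$ put $v_\delta(r)=\sqrt{\delta^2+r^2}-\delta$. Since
\[
v_\delta(r)=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-sr^2})\,e^{-s\delta^2}s^{-3/2}\,ds
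\]
and the kernels $e^{-s\|x-y\|^2}$ are positive definite, there is a continuous centered Gaussian process $X^\delta$ on $\RR^p$ with
\[
\EE(X^\delta_x-X^\delta_y)^2=v_\delta(\|x-y\|).
\]
The process $X^0$ is L\'evy's Brownian motion. The process $X^\delta$ resembles it at distances above $\delta$ and resembles the linear process $\ip gx/\sqrt\delta$ at distances below $\delta$.

\begin{definition}[Smoothed Brownian width]
$W_\delta(K)=\EE\sup_{x\in K}X^\delta_x$.
\end{definition}

For $\delta>0$ and $L\ge1$, the identity $v_\delta(r)=r^2/(\sqrt{\delta^2+r^2}+\delta)$ gives
\begin{equation}\label{eq:v}
\tfrac13\min\{r,\ r^2/\delta\}\le v_\delta(r)\le\min\{r,\ r^2/(2\delta)\},
\qquad v_{L\delta}\le v_\delta\le Lv_{L\delta}.
\end{equation}
The Sudakov--Fernique inequality, recalled in Section \ref{sec:tools}, then gives
\begin{equation}\label{eq:W}
W_{L\delta}(K)\le W_\delta(K)\le\sqrt L\,W_{L\delta}(K),\qquad
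W_\delta(K)\le\min\Big\{W_0(K),\ \frac{\omega(K)}{\sqrt{2\delta}}\Big\}.
\end{equation}
It also gives $W_0(K)\asymp H(K)$, where $H(K)=\EE\sup_{x,y\in K}(G_x-G_y)$ and $G$ is the centered Gaussian process of \citet{BL} with $\EE(G_x-G_y)^2=d(x,y)$.

The width splits into a coarse part and a fine part. Define
\[
K(u,r)=\{x\in K:\|x-u\|\le r\},\qquad \ell(r)=\sup_{u\in K}\omega(K(u,r)).
\]

\begin{lemma}\label{lem:split}
If $\cN$ is an $r$-net of $K$, then
\[
W_r(K)\asymp W_0(\cN)+\frac{\ell(r)}{\sqrt r}
\qquad\text{and}\qquad r\log|\cN|\lesssim W_0(\cN)^2 .
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:split}.
\end{proof}

\section{Main Results}

\subsection{Lower Bounds}\label{sec:lower}

Our first bound places no restriction on the embedding.

\begin{theorem}\label{thm:cap}
Let $0<\delta\le1/100$ and $k\ge1$, and let $K\subseteq\SSS^{k+1}$ be a closed cap of angular radius $80\delta$. Every $\delta$-uniform embedding $f:K\to\{-1,1\}^m$ has
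\[
m\ge\frac{k}{312\,\delta}.
\]
Consequently, for all $w\ge1$ and $0<\delta\le1/600$ there is a set $K$ with $w(K)\le w$ on which every $\delta$-uniform embedding has $m\ge c\,w^2/\delta^3$.
\end{theorem}
\begin{proof}
See Section \ref{pf:cap}.
\end{proof}

\begin{remark}
Every hyperplane arrangement defines a map into the cube, so Theorem \ref{thm:cap} disproves the conjecture of \citet{PV14}. The obstruction is not a lack of information, since $O(k)$ bits locate a point of the cap to within $\delta$. Rather, matching the geodesic distances forces this information into an $O(\delta)$ fraction of the coordinates.
\end{remark}

The second bound holds for each individual set. It covers all schemes that draw their bits independently from one family of hash functions. The family need not consist of hyperplanes and may be tailored to $K$.

\begin{theorem}\label{thm:iid}
Let $K$ be folded and $\delta>0$. Let $f=(f_1,\dots,f_m)$, where the $f_i:K\to\{-1,1\}$ are i.i.d.\ random functions. If $\EE\Delta(f)\le\delta$, then every $C_1\delta$-separated set $\cN\subseteq K$ satisfies
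\[
m\ge c\,\frac{W_0(\cN)^2}{\delta^2}.
\]
Conversely, let $\cN$ be a $\delta$-net of $K$ and let $m\ge CW_0(\cN)^2/\delta^2$. Then rounding to the nearest point of $\cN$ and applying \eqref{eq:sign} gives a map with i.i.d.\ bits and expected distortion at most $2\delta$.
\end{theorem}
\begin{proof}
See Section \ref{pf:iid}. The converse is essentially the result of \citet{BL}, and we include a short proof.
\end{proof}

\subsection{$\delta$-uniform Embedding for General $K$}\label{sec:general}

We now turn to \eqref{eq:sign} itself, which uses no knowledge of $K$. Suppose $K$ has at least two points. By \eqref{eq:W}, the function $\delta\mapsto W_\delta(K)$ is positive, continuous and nonincreasing on $(0,\infty)$. Hence there is a unique $\delta_m(K)>0$ with
\[
W_{\delta_m(K)}(K)=\delta_m(K)\sqrt m .
\]

\begin{theorem}\label{thm:main}
For every folded set $K\subseteq\SSS^{p-1}$ with at least two points and every $m\ge1$,
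\[
c\min\{1,\ \omega(K),\ \delta_m(K)\}\ \le\ \EE\,\Delta_A(K)\ \le\ C\min\{1,\ \omega(K),\ \delta_m(K)\}.
\]
The upper bound also holds when $K$ is not folded.
\end{theorem}
\begin{proof}
See Sections \ref{pf:upper} and \ref{pf:lower}.
\end{proof}

The term $\omega(K)$ matters only for sets so small that a random hyperplane rarely meets them. Solving for $m$ gives the bit complexity.

\begin{corollary}\label{cor:bits}
Let $K\subseteq\SSS^{p-1}$ and $\delta>0$.
\begin{enumerate}
\item[(i)] If $m\ge CW_\delta(K)^2/\delta^2$, then $\EE\Delta_A(K)\le\delta/2$, and $\Delta_A(K)\le\delta$ with probability at least $1-e^{-\delta^2m/2}$. In particular, this holds when
\[
m\ge C\min\Big\{\frac{w(K)^2}{\delta^3},\ \frac{H(K)^2}{\delta^2}\Big\}.
\]
\item[(ii)] If $K$ is folded, $\delta\le c\min\{1,\omega(K)\}$ and $m\le cW_\delta(K)^2/\delta^2$, then $\EE\Delta_A(K)\ge2\delta$, and $\Delta_A(K)>\delta$ with probability at least $1-e^{-2\delta^2m}$.
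\end{enumerate}
\end{corollary}
\begin{proof}
See Section \ref{pf:cor}.
\end{proof}

\begin{remark}
Since $K\subseteq K_\delta^+$, part (i) improves the bound of \citet{YCP} by a factor of at least $1/\delta$ on every set. By Lemma \ref{lem:split}, the threshold can also be written as
\[
m\asymp\frac{W_0(\cN)^2}{\delta^2}+\frac{\ell(\delta)^2}{\delta^3},\qquad \cN\text{ a $\delta$-net of }K .
\]
This differs from \eqref{eq:OR} in two ways. The scale is $\delta$, with no logarithm. More importantly, the entropy is replaced by $W_0(\cN)^2$, which is $O(\log|\cN|)$ and also $O(\omega(K)^2/\delta)$. By Theorem \ref{thm:iid}, the first term is the cost of using i.i.d.\ bits. The second is the additional cost of not rounding to a net. Here are three examples, for small $\delta$.
\begin{itemize}
\item {\bf Spherical caps.} Let $K\subseteq\SSS^k$ be a cap of angular radius $R$, with $C\delta\le R\le1$. Dudley's and Sudakov's inequalities give $W_\delta(K)^2\asymp kR$, while $\omega(K)^2\asymp kR^2$. The threshold is $\omega(K)^2/(R\delta^2)$, so every exponent between $2$ and $3$ occurs.
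\item {\bf Sparse vectors.} For $s$-sparse unit vectors, $H(K)^2\lesssim s\log(ep/s)$ \citep{BL}. We recover the known bound $m=O(\delta^{-2}s\log(ep/s))$.
\item {\bf Compressible vectors.} Let $K=\{x\in\SSS^{p-1}:\|x\|_1\le\sqrt s\}$, with $s\ge4$ and $p\ge s/\delta^3$. The threshold is $\delta^{-3}s\log(p/s)$. Sufficiency follows from $w(K)^2\lesssim s\log(p/s)$ \citep{PV13}. For necessity, take the points $\sqrt{1-\delta^2}\,e_1+\delta v$, where $v\perp e_1$ is a unit vector with $j=\lfloor s/(4\delta^2)\rfloor$ nonzero entries. They form a folded set $K'\subseteq K$ of diameter at most $2\delta$, with $\omega(K')^2\asymp\delta^2j\log(p/j)\asymp s\log(p/s)$. By \eqref{eq:v}, $W_\delta(K')^2\gtrsim\omega(K')^2/\delta$.
\end{itemize}
\end{remark}

\begin{remark}
Our set-by-set results concern maps with i.i.d.\ bits. For unrestricted maps we determine the worst case over sets of a given width, but not the optimum for each set. For an orthonormal set, that problem amounts to finding the optimal length of a binary code whose distances are all $1/2\pm\delta$.
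\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Standard Tools}\label{sec:tools}

We use the following facts. For (F1)--(F3), see \citet{LT} and \citet{BLM}.
\begin{enumerate}
\item[(F1)] \emph{Gaussian comparison.} If centered Gaussian processes satisfy $\EE(X_s-X_t)^2\le\EE(Y_s-Y_t)^2$ for all $s,t$, then $\EE\sup X\le\EE\sup Y$ (Sudakov--Fernique). If $N$ centered jointly Gaussian variables are at mutual $L_2$ distance at least $a$, their expected maximum is at least $ca\sqrt{\log N}$ (Sudakov).
\item[(F2)] \emph{Gaussian concentration.} The supremum $S$ of a bounded centered Gaussian process with variances at most $\sigma^2$ satisfies $\EE e^{\lambda(S-\EE S)}\le e^{\lambda^2\sigma^2/2}$ for all real $\lambda$. In particular, $\mathrm{Var}\,S\le\sigma^2$.
\item[(F3)] \emph{Symmetrization and contraction.} For independent processes $Y_i$,
\[
\EE\sup_t\sum_i\big(Y_i(t)-\EE Y_i(t)\big)\le2\,\EE\sup_t\sum_i\eps_iY_i(t),
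\]
and the same holds with absolute values around both sums. If the $Y_i$ are centered, then $\EE\sup_t|\sum_i\eps_iY_i(t)|\le2\,\EE\sup_t|\sum_iY_i(t)|$. If $\psi$ is $L$-Lipschitz and $T\subseteq\RR^m$ is bounded, then $\EE\sup_{t\in T}\sum_i\eps_i\psi(t_i)\le L\,\EE\sup_{t\in T}\sum_i\eps_it_i$.
\item[(F4)] \emph{Self-bounding functions} \citep[Theorem 6.12]{BLM}. Let $Z=\sup_t\sum_iY_i(t)$, where the $Y_i$ are independent processes with values in $[0,1]$. Then $Z$ is self-bounding, and so $\log\EE e^{Z}\le(e-1)\EE Z$.
\item[(F5)] \emph{The Bernoulli theorem} \citep[Theorem 1.1]{BeLa}. There is an absolute constant $L_0$ with the following property. Let $T\subseteq\RR^m$ be finite and $b(T)=\EE\max_{t\in T}\sum_i\eps_it_i$. Then $T\subseteq T_1+T_2$ for some sets with $\sup_{t\in T_1}\|t\|_1\le L_0b(T)$ and $\omega(T_2)\le L_0b(T)$.
\end{enumerate}

\subsection{Proof of the Lower Bound for Arbitrary Maps (Theorem \ref{thm:cap})}\label{pf:cap}

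We find many separated points that all lie almost on the geodesic between two fixed points. Their codes must then be distinguished by the few coordinates that separate those two points.

\begin{proof}[Proof of Theorem \ref{thm:cap}]
Put $R=80\delta$ and $\tau=20\delta$. Let $e_0$ be the center of the cap, let $e_1\perp e_0$ be a unit vector, and let $V$ be a $1$-net of the unit sphere of the $k$-dimensional space $\{e_0,e_1\}^\perp$. A cap $\{v:\ip v{v_0}\ge1/2\}$ of that sphere has measure at most $e^{-k/8}$, so $|V|\ge e^{k/8}$. The points
\[
y_\pm=\cos R\;e_0\pm\sin R\;e_1,\qquad x_v=\cos\tau\;e_0+\sin\tau\;v\quad(v\in V)
\]
all lie in $K$, and $d(y_+,y_-)=2R/\pi$.

Let $\theta$ be the common angle between $x_v$ and $y_\pm$. Since $s\mapsto\cos\sqrt s$ is convex on $[0,\pi^2]$,
\[
\cos\theta=\cos R\cos\tau=\tfrac12\big(\cos(R+\tau)+\cos(R-\tau)\big)\ge\cos\sqrt{R^2+\tau^2}.
\]
Hence $\theta\le R+\tau^2/(2R)$.

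Let $J=\{i:f_i(y_+)\ne f_i(y_-)\}$. Then $|J|\le(2R/\pi+\delta)m\le52\,\delta m$. Let $n_v$ be the number of $i\notin J$ with $f_i(x_v)\ne f_i(y_+)$. On a coordinate in $J$, the code $f(x_v)$ differs from exactly one of $f(y_+)$ and $f(y_-)$. On any other coordinate it differs from both or from neither. Therefore
\[
\frac{2n_v}m=d_\cH(f(x_v),f(y_+))+d_\cH(f(x_v),f(y_-))-d_\cH(f(y_+),f(y_-))
\le\frac{\tau^2}{\pi R}+3\delta .
\]

Suppose that $v\neq v'$ and that $f(x_v)$ and $f(x_{v'})$ agree on $J$. Their Hamming distance is then at most $(n_v+n_{v'})/m$, and so
\[
\sin\tau\le\|x_v-x_{v'}\|\le\pi\,d(x_v,x_{v'})\le\frac{\tau^2}R+4\pi\delta<18\,\delta .
\]
But $\tau\le1/5$ gives $\sin\tau>19\,\delta$, a contradiction. Thus $2^{|J|}\ge|V|\ge e^{k/8}$. It follows that $52\,\delta m\ge|J|\ge k/6$, which is the first claim.

For the second claim, choose $k+1=\lfloor w^2/(400\delta)^2\rfloor\ge2$. Then $k\ge\frac13w^2/(400\delta)^2$, and
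\[
w(K)\le\sqrt{2/\pi}+R\sqrt{k+1}\le0.8+w/5\le w. \qedhere
\]
\end{proof}

\subsection{Proof of the Bounds for I.I.D.\ Bits (Theorem \ref{thm:iid})}\label{pf:iid}

The converse rests on the following lemma, which we use again in Section \ref{pf:upper}. Its proof is a self-bounding argument of the kind that is standard for empirical processes.

\begin{lemma}\label{lem:net}
Let $\cN\subseteq\SSS^{p-1}$ be $r$-separated and put $\eta=W_0(\cN)/\sqrt m$. Then $\EE\Delta_A(\cN)\lesssim\eta+\eta^2/r$.
\end{lemma}
\begin{proof}
Write $\Delta=\Delta_A(\cN)$, and let $\chi_i(u,v)$ be the indicator that row $i$ gives $u$ and $v$ different signs. Let the $\gamma_i$ be standard normal variables, independent of each other and of $A$. By (F3) and Jensen's inequality,
\[
m\,\EE\Delta\le\sqrt{2\pi}\;\EE\max_{u,v\in\cN}\Big|\sum_i\gamma_i\chi_i(u,v)\Big|
\le2\sqrt{2\pi}\;\EE\max_{u,v\in\cN}\sum_i\gamma_i\chi_i(u,v).
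\]
The last step uses that the process is symmetric and vanishes at $u=v$.

Fix $A$. Since $\cN$ is $r$-separated, $d_A(u,u')\le(1+\Delta/r)\|u-u'\|$ for all $u,u'\in\cN$. Hence
\begin{align*}
\sum_i\big(\chi_i(u,v)-\chi_i(u',v')\big)^2&\le m\big(d_A(u,u')+d_A(v,v')\big)\\
&\le m(1+\Delta/r)\big(\|u-u'\|+\|v-v'\|\big).
\end{align*}
By (F1), we may compare with $\sqrt{m(1+\Delta/r)}\,(X^0_u+\widetilde X^0_v)$, where $\widetilde X^0$ is an independent copy of $X^0$. Averaging over $A$ and using concavity, we get
\[
\EE\Delta\le\alpha\sqrt{1+\EE\Delta/r},\qquad \alpha=4\sqrt{2\pi}\,\eta .
\]
This implies $\EE\Delta\le\alpha+\alpha^2/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
Rounding to a $\delta$-net changes each geodesic distance by at most $\delta$. So the converse follows from Lemma \ref{lem:net} with $r=\delta$.

For the lower bound, set $C_1=2\pi(3+192L_0)$. We may assume $|\cN|\ge2$, since otherwise $W_0(\cN)=0$. Then $C_1\delta\le2$, and so $\delta\le1/4$. With $x_0$ as in the definition of a folded set, put
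\[
\xi_i(x)=\one\{f_i(x)\ne f_i(x_0)\},\qquad q(x)=\EE\xi_i(x),\qquad t(x)=\big(\xi_i(x)-q(x)\big)_{i\le m}.
\]
Jensen's inequality gives $|q(x)-d(x,x_0)|\le\delta$. This has two consequences. First, $0\le q(x)\le3/4$. Second, $\EE\max_{x\in\cN}|\sum_it_i(x)|\le2\delta m$.

By (F3), the random set $T=\{t(x):x\in\cN\}$ satisfies $\EE\,b(T)\le4\delta m$. By Markov's inequality, we can fix a realization of $f$ with
\[
\Delta(f)\le3\delta\qquad\text{and}\qquad b(T)\le12\,\delta m .
\]
Now (F5) gives $t(x)=t'(x)+t''(x)$, where
\[
\|t'(x)\|_1\le12L_0\delta m\quad\text{for all }x\in\cN,\qquad \omega\big(\{t''(x):x\in\cN\}\big)\le12L_0\delta m .
\]

Take distinct $x,y\in\cN$. At least $m(d(x,y)-3\delta)$ coordinates have $f_i(x)\ne f_i(y)$. On each of them, $|t_i(x)-t_i(y)|\ge1-|q(x)-q(y)|\ge1/4$. At most $192L_0\delta m$ coordinates have $|t'_i(x)-t'_i(y)|>1/8$. Therefore
\[
\|t''(x)-t''(y)\|^2\ge\frac m{64}\Big(\frac{\|x-y\|}\pi-(3+192L_0)\delta\Big)\ge\frac m{128\pi}\|x-y\| ,
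\]
where the last step uses $\|x-y\|\ge C_1\delta$. By (F1), $\sqrt{m/(128\pi)}\;W_0(\cN)\le12L_0\delta m$, which is the claim.
\end{proof}

\subsection{Proof of the Upper Bound in Theorem \ref{thm:main}}\label{pf:upper}

Like \citet{PV14} and \citet{OR}, we treat a net and the neighborhoods of its points separately. For $u\in K$ and $0<r\le1$, define
\[
Z_u=\max_{x\in K(u,r)}\#\{i:\ip{a_i}x\ip{a_i}u\le0\}.
\]
Then $d_A(x,u)\le Z_u/m$ for all $x\in K(u,r)$, however ties are broken.

Let $P$ be the orthogonal projection onto $u^\perp$ and put $h_i=\ip{a_i}u$. The $h_i$ are standard normal and are independent of the vectors $Pa_i$. For $x\in K(u,r)$ we have $\ip xu\ge1/2$ and $\|Px\|\le r$. Since $\ip{a_i}x=\ip xu h_i+\ip{a_i}{Px}$,
\begin{equation}\label{eq:flip}
\ip{a_i}x\ip{a_i}u\le0\quad\Longrightarrow\quad|\ip{a_i}{Px}|\ge|h_i|/2 .
\end{equation}

We bound this indicator by a Lipschitz function, in the spirit of the soft Hamming distance of \citet{PV14}. Each row gets its own Lipschitz constant, of order $1/|h_i|$, and this is what avoids a logarithm.

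\begin{lemma}\label{lem:localup}
$\EE Z_u\le5rm+8\,\ell(r)\sqrt{m/r}$.
\end{lemma}
\begin{proof}
Let $\psi(t)=\min\{4t^2,1\}$, which is $4$-Lipschitz. Let $\beta_i=\one\{|h_i|>r\}/|h_i|$. By \eqref{eq:flip},
\[
Z_u\le\#\{i:|h_i|\le r\}+\sup_{x\in K(u,r)}\sum_i\psi\big(\beta_i\ip{a_i}{Px}\big).
\]
The density of $|h_i|$ is at most $1$. So the first term has mean at most $rm$, and $\EE\beta_i^2\le\int_r^\infty s^{-2}ds=1/r$. By independence,
\[
\EE\,\psi\big(\beta_i\ip{a_i}{Px}\big)\le4\|Px\|^2/r\le4r .
\]
Symmetrization and contraction (F3) now give
\[
\EE Z_u\le5rm+8\,\EE\sup_{x\in K(u,r)}\Big\langle\sum_i\eps_i\beta_iPa_i,\ x\Big\rangle .
\]
Given the $h_i$ and $\eps_i$, the vector $\sum_i\eps_i\beta_iPa_i$ is distributed as $\|\beta\|\,Pg$. Finally, $\EE\|\beta\|\le\sqrt{m/r}$, and $\omega(PK(u,r))\le\ell(r)$ by (F1).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
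Clearly $\Delta_A(K)\le1$. We prove the other two bounds in turn.

\medskip
\noindent{\bf The bound by $\delta_m(K)$.} We may assume $r:=\delta_m(K)\le1$. Let $\cN$ be an $r$-net of $K$. Since $W_r(K)=r\sqrt m$, Lemma \ref{lem:split} gives
\[
W_0(\cN)\lesssim r\sqrt m,\qquad \ell(r)\lesssim r^{3/2}\sqrt m,\qquad \log|\cN|\lesssim rm .
\]
Lemma \ref{lem:net} yields $\EE\Delta_A(\cN)\lesssim r$. Lemma \ref{lem:localup} yields $\EE Z_u\lesssim rm$ for every $u\in\cN$. By Jensen's inequality and (F4),
\[
\EE\max_{u\in\cN}Z_u\le\log\sum_{u\in\cN}\EE e^{Z_u}\le\log|\cN|+(e-1)\max_{u\in\cN}\EE Z_u\lesssim rm .
\]
Every point of $K$ lies in $K(u,r)$ for some $u\in\cN$. The triangle inequalities for $d$ and $d_A$ therefore give
\[
\Delta_A(K)\le\Delta_A(\cN)+\frac2m\max_{u\in\cN}Z_u+r .
\]
Hence $\EE\Delta_A(K)\lesssim r$.

\medskip
\noindent{\bf The bound by $\omega(K)$.} If $\diam K>1$, then $\omega(K)\gtrsim1$ and there is nothing to prove. Otherwise fix $u\in K$ and take $r=1$, so that $K=K(u,1)$. We use \eqref{eq:flip}, the density bound for $|h_i|$, and the fact that $0\in PK$, to get
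\[
\EE Z_u\le m\Pr\Big(|h_1|\le2\sup_{x\in K}|\ip{a_1}{Px}|\Big)\le2m\,w(PK)\le4m\,\omega(K).
\]
Since $\Delta_A(K)\le\frac12\diam K+2Z_u/m$, we conclude that $\EE\Delta_A(K)\lesssim\omega(K)$.
\end{proof}

\subsection{Proof of the Lower Bound in Theorem \ref{thm:main}}\label{pf:lower}

Theorem \ref{thm:iid} handles the net, so it remains to bound the local width. The idea of flipping the rows that are nearly orthogonal to a given point comes from \citet{DMS} and \citet{DS}. They carry it out for convex bodies, using the Dvoretzky--Milman theorem. We instead maximize a single linear functional, which requires no convexity.

\begin{lemma}\label{lem:locallow}
If $0<r\le1/200$ and $\EE\Delta_A(K)\le r$, then $\ell(r)\le400\,r\sqrt{1+400\,rm}$.
\end{lemma}
\begin{proof}
Put $t=200r\le1$ and $k_0=1+2tm$, and suppose that $\ell(r)>2t\sqrt{k_0}$. Then there are $u\in K$ and a finite set $F$ with $u\in F\subseteq K(u,r)$ and $\omega(F)>2t\sqrt{k_0}$. Define $P$ and $h_i$ as in Section \ref{pf:upper}.

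\medskip
\noindent{\bf Step 1: a large maximum.} For $x\in F$, let $\zeta_x=x/\ip xu-u\in u^\perp$. The nearest-point projection onto the unit ball sends $u+\zeta_x$ to $x$ and is $1$-Lipschitz. Hence $\|\zeta_x-\zeta_y\|\ge\|x-y\|$. Let $S(z)=\max_{x\in F}\ip z{\zeta_x}$ and $\mu=\EE S(g)$. By (F1), $\mu\ge\omega(F)>2t\sqrt{k_0}$.

Since $\zeta_u=0$, we have $S\ge0$ and $\max_x\|\zeta_x\|\le\sqrt{2\pi}\,\mu$. So (F2) gives $\EE S(g)^2\le(1+2\pi)\mu^2$. By the Paley--Zygmund inequality,
\begin{equation}\label{eq:PZ}
\Pr\big(S(g)>t\sqrt{k_0}\big)\ge\Pr\big(S(g)\ge\mu/2\big)\ge\frac1{4(1+2\pi)}>\frac1{30}.
\end{equation}

\noindent{\bf Step 2: flipping many rows at once.} Condition on $h=(h_i)$. Let $I=\{i:|h_i|<t\}$ and $k=|I|$, and assume for now that $1\le k\le k_0$. The vectors $g_i=-\sign(h_i)Pa_i$ are independent standard Gaussian vectors in $u^\perp$, and
\[
\sign(h_i)\ip{a_i}x=\ip xu\big(|h_i|-\ip{g_i}{\zeta_x}\big).
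\]
So a row $i\in I$ separates $x$ from $u$ whenever $\ip{g_i}{\zeta_x}>t$.

The vector $\bar g=k^{-1/2}\sum_{i\in I}g_i$ is also standard Gaussian in $u^\perp$. Let $x^*\in F$ attain $S(\bar g)$, chosen as a function of $\bar g$. For $i\in I$,
\[
\ip{g_i}{\zeta_{x^*}}=\frac{S(\bar g)}{\sqrt k}+\Big\langle g_i-\frac{\bar g}{\sqrt k},\ \zeta_{x^*}\Big\rangle .
\]
The vector $g_i-\bar g/\sqrt k$ is centered Gaussian and independent of $\bar g$. Given $\bar g$, the last term is therefore nonnegative with probability at least $1/2$. On the event $S(\bar g)>t\sqrt{k_0}$, this shows that $\EE[d_A(x^*,u)\mid h,\bar g]\ge k/(2m)$. On the other hand, $d(x^*,u)\le r/2$. Using \eqref{eq:PZ} and $\Delta_A(K)\ge0$, we obtain
\begin{equation}\label{eq:cond}
\EE[\Delta_A(K)\mid h]\ge\frac1{30}\Big(\frac{k\,\one\{k\le k_0\}}{2m}-\frac r2\Big).
\end{equation}
If $k=0$ or $k>k_0$, the right side is negative, so \eqref{eq:cond} holds in all cases.

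\medskip
\noindent{\bf Step 3: averaging.} The variable $k$ is binomial with parameters $m$ and $q=\Pr(|h_1|<t)$, and $2t/3\le q\le t$. By Markov's inequality,
\[
\EE\big[k\,\one\{k\le k_0\}\big]=mq\,\Pr\big(\mathrm{Bin}(m-1,q)\le2tm\big)\ge\frac{mq}2\ge\frac{mt}3 .
\]
Now \eqref{eq:cond} gives $\EE\Delta_A(K)\ge\frac1{30}\big(\frac{200}6-\frac12\big)r>r$, a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $r=C_1\EE\Delta_A(K)$, with $C_1\ge1$ from Theorem \ref{thm:iid}. We have $r>0$, because $K$ contains a point $x$ with $0<d(x,x_0)\le1/2$. It suffices to show that one of $1$, $\omega(K)$ and $\delta_m(K)$ is $O(r)$. So we may assume $r\le1/200$.

Let $\cN$ be an $r$-net of $K$. The bits of \eqref{eq:sign} are i.i.d., so Theorem \ref{thm:iid} and Lemma \ref{lem:locallow} give
\begin{equation}\label{eq:both}
W_0(\cN)\lesssim r\sqrt m,\qquad\ell(r)\lesssim r\sqrt{1+rm}.
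\end{equation}
If $|\cN|=1$ and $rm\le1$, then $\omega(K)=\ell(r)\lesssim r$, and we are done.

In all other cases $rm\gtrsim1$. Indeed, if $|\cN|\ge2$, then Lemma \ref{lem:split} and \eqref{eq:both} give $r\lesssim W_0(\cN)^2\lesssim r^2m$. Hence $\ell(r)\lesssim r^{3/2}\sqrt m$, and Lemma \ref{lem:split} gives $W_r(K)\le C_2r\sqrt m$ for some absolute constant $C_2\ge1$. By \eqref{eq:W}, $W_{C_2r}(K)\le C_2r\sqrt m$. This means that $\delta_m(K)\le C_2r$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:bits}}\label{pf:cor}

\begin{proof}
We may assume that $K$ has at least two points. Let $L$ be a large absolute constant.

If $m\ge L^3W_\delta(K)^2/\delta^2$, then \eqref{eq:W} gives
\[
W_{\delta/L}(K)\le\sqrt L\,W_\delta(K)\le(\delta/L)\sqrt m .
\]
So $\delta_m(K)\le\delta/L$, and Theorem \ref{thm:main} yields $\EE\Delta_A(K)\le\delta/2$. The last assertion of (i) follows from \eqref{eq:W} and $W_0(K)\asymp H(K)$.

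If $m\le L^{-3}W_\delta(K)^2/\delta^2$, then
\[
W_{L\delta}(K)\ge W_\delta(K)/\sqrt L\ge L\delta\sqrt m ,
\]
so $\delta_m(K)\ge L\delta$. If also $K$ is folded and $L\delta\le\min\{1,\omega(K)\}$, then Theorem \ref{thm:main} yields $\EE\Delta_A(K)\ge2\delta$.

Changing one row of $A$ changes $\Delta_A(K)$ by at most $1/m$. By the bounded differences inequality, a deviation of at least $s$ from the mean in a given direction has probability at most $e^{-2s^2m}$. Taking $s=\delta/2$ in (i) and $s=\delta$ in (ii) completes the proof.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:split}}\label{app:split}

\begin{proof}
The variables $X^0_u$, $u\in\cN$, are at mutual $L_2$ distance at least $\sqrt r$. Sudakov's inequality therefore gives $r\log|\cN|\lesssim W_0(\cN)^2$.

By \eqref{eq:v}, we have $v_r(s)\ge s/3$ for $s\ge r$, and $v_r(s)\ge s^2/(6r)$ for $s\le2r$. Applying (F1) on $\cN$ and on each $K(u,r)$, we get
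\[
W_0(\cN)\le\sqrt3\,W_r(K),\qquad\ell(r)\le\sqrt{6r}\,W_r(K).
\]

For the reverse inequality, let $Y_u=\sup_{x\in K(u,r)}(X^r_x-X^r_u)$ for $u\in\cN$. By \eqref{eq:W}, $\EE Y_u\le\ell(r)/\sqrt{2r}$. The variables in this supremum have variance at most $v_r(r)\le r$, so (F2) gives
\[
\EE\max_{u\in\cN}Y_u\le\frac{\ell(r)}{\sqrt{2r}}+\sqrt{2r\log|\cN|}.
\]
The sets $K(u,r)$, $u\in\cN$, cover $K$. Hence
\[
W_r(K)\le W_r(\cN)+\EE\max_{u\in\cN}Y_u\lesssim W_0(\cN)+\frac{\ell(r)}{\sqrt r}. \qedhere
\]
\end{proof}

\end{document}
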